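\documentclass[leqno,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,a4wide}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{definition}[lemma]{Definition}

\newcommand\Z{\mathbb Z}
\newcommand\R{\mathbb R}
\newcommand\C{\mathbb C}
\newcommand\h{\hookrightarrow}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\pol}{\operatorname{pol}}
\numberwithin{equation}{section}

\begin{document}

\title[Intertwining operators and Arthur packets]
{On poles of intertwining operators, unitarizability and Arthur packets}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Tadi\'c's theorem on unitarizability and Arthur
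packets of classical $p$-adic groups. One inequality on Jacquet modules
replaces the classifications of unitarizable representations.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $F$ be a $p$-adic field of characteristic $0$, and let $S_n$ be
$\Sp(2n,F)$ or split $\SO(2n+1,F)$. M.~Tadi\'c conjectured in \cite{T1} that
Arthur packets account for all unitarizable representations of critical type
(Definition \ref{def-crit}), and that all isolated representations are of this
type. His evidence was the following theorem, of which we give a new proof.

\begin{theorem}\label{main}
Let $\pi$ be an irreducible representation of $S_n$ which is of critical type
and corank $\leq3$, or generic, or unramified.
\begin{enumerate}
\item If $\pi$ is of critical type, then it is unitarizable if and only if it
lies in an Arthur packet.
\item If $\pi$ is isolated in the unitary dual, then it is of critical type.
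\item If $\pi$ is isolated in the unitary dual, then it lies in an Arthur
packet.
\end{enumerate}
\end{theorem}

The proof in \cite{T1} starts from the classification of the unitary dual in
corank $\le3$, which is the subject of the memoir \cite{T2}, and finds a packet
for each of about a hundred types of representations. For the other two classes
it uses the classifications \cite{LMT} and \cite{MT}. The treatment of corank
$\le 3$ in \cite{HJLLZ} also rests on \cite{T2}. H.~Atobe and A.~M\'inguez
\cite{AM} have since proved (1) in every corank, and more generally for all
representations of good parity. Their proof is a long induction which needs the
description of all packets by extended multi-segments \cite{At} and an
algorithm that recognises representations of Arthur type. The extension to
other groups in \cite{CZ} is deduced from their theorem.

We use none of these results. Let $\pi$ be unitarizable and let $u$ be a
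unitarizable segment representation. The order of the pole at $s=0$ of the
intertwining operator on $\nu^su\rtimes\pi$ is then determined by the cuspidal
support of $\pi$. On the other hand, every term of a Jacquet module of $\pi$
gives a lower bound for this order. The comparison yields an inequality, valid
in all coranks (Proposition \ref{ineq}). It is the only test of unitarizability
needed for (1). In corank $\leq 3$ it leads to a packet in four short cases,
and no composition series has to be computed. For generic and unramified
representations its simplest instance suffices. We do not recover the more
general theorem of \cite{AM}.

The idea of testing $\pi$ by inducing with a unitarizable $u$ goes back to
\cite{T0}. It is used in \cite{HT}, \cite{T2}, \cite{AM} and \cite{Lo} through
the semisimplicity of $u\rtimes\pi$. The use of pole orders as numerical
invariants is familiar for general linear groups and quiver Hecke algebras
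(\cite{LM}, \cite{KKKO}). For cuspidal $\pi$, our computation is close to the
known proof that Jordan blocks have no gaps \cite[Proposition 3.1]{X1}. We know
of no earlier source for the inequality itself. Our way of building packets
(Lemma \ref{lift}) is a form of C.~M\oe glin's method of Jacquet modules
(\cite{M1}, \cite{MW}), and we claim no novelty for it.

Section \ref{notation} fixes notation. Section \ref{packets} lists the facts on
A-packets that we take from the literature; as in \cite{T1} and \cite{AM}, they
depend on Arthur's classification. The inequality is proved in section
\ref{sec-ineq}, and Theorem \ref{main} in sections \ref{cr3} and \ref{gen}.

\section{Notation}\label{notation}

We write $\times$ and $\rtimes$ for normalised parabolic induction, $\nu$ for
$|\det|_F$, $\tilde\pi$ for the contragredient and $\pi^t$ for the Aubert dual
\cite{Au}. Cuspidal representations are irreducible.

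\subsection{Words}
Let $\pi$ be an irreducible representation of $S_n$. A \emph{word} of $\pi$ is
a sequence $(\rho_1,\dots,\rho_r)$ of cuspidal representations of general
linear groups, called \emph{letters}, such that
$$
\pi\h\rho_1\times\dots\times\rho_r\rtimes\sigma
$$
with $\sigma$ cuspidal. Equivalently,
$\rho_1\otimes\dots\otimes\rho_r\otimes\sigma$ is a subquotient of a Jacquet
module of $\pi$. Both $\sigma$ and the \emph{corank} $r$ depend only on $\pi$.

For selfcontragredient cuspidal $\rho$, let
$\alpha=\alpha_{\rho,\sigma}\in\frac12\Z_{\geq0}$ be the exponent for which
$\nu^\alpha\rho\rtimes\sigma$ reduces. The \emph{line} of $\rho$ is the set of
all $[x]=\nu^x\rho$ with $x\in\alpha+\Z$. When $\rho$ is understood, we write
the letter $[x]$ as $x$.

\begin{definition}\label{def-crit}
We say that $\pi$ has good parity if each of its letters lies in a line. It is
of critical type if moreover, in each line which occurs, the absolute values of
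the exponents form a segment $\{a,a+1,\dots,b\}$ containing $\alpha$, with
repetitions allowed.
\end{definition}

This agrees with \cite[Definition 8.1]{T1}, since changing signs of exponents
does not change composition factors. The words of $\pi$ obey the following
rules.
\begin{enumerate}
\item[(W1)] Adjacent letters $\rho',\rho''$ may be interchanged unless
$\rho'\cong\nu^{\pm1}\rho''$.
\item[(W2)] A last letter $x\neq\pm\alpha$ may be replaced by $-x$.
\item[(W3)] If $(x,y,x)$ is a word and $|x-y|=1$, then so is $(x,x,y)$ or
$(y,x,x)$.
\item[(W4)] Replacing all letters by their contragredients gives the words of
$\pi^t$.
\end{enumerate}
The first two express irreducibility in rank one. For (W3), there are two
irreducible representations of a general linear group with support $\{x,x,y\}$;
one embeds in $[x]\times[x]\times[y]$ and the other in
$[y]\times[x]\times[x]$ \cite{Z}. For (W4) see \cite{Au}.

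Let $\pi=L([a_1,b_1],\dots,[a_l,b_l];\tau)$ in the Langlands classification.
Here $\tau$ is tempered, and the centres $(a_i+b_i)/2$ of the segments are
positive and non-increasing. Then $\pi$ has a word which begins with
$$
(-a_1,-a_1-1,\dots,-b_1,\ \dots,\ -a_l,-a_l-1,\dots,-b_l),
$$
and adjacent segments may be interchanged here if they are not linked.

\subsection{Leading words}
Write $[x]^j=[x]\times\dots\times[x]$ ($j$ factors). For a virtual
representation $\Theta$, let $[x]^j\otimes D_x^j\Theta$ be the part of the
corresponding semisimplified Jacquet module whose first factor is $[x]^j$.

\begin{lemma}[{Jantzen \cite[Lemma 3.1.3]{J}}]\label{jantzen}
Let $\pi$ be irreducible, $x\ne0$, and let $k$ be maximal with
$D_x^k\pi\neq0$. Then $D_x^k\pi$ is irreducible, and $\pi$ is the unique
irreducible subrepresentation of $[x]^k\rtimes D_x^k\pi$.
\end{lemma}

A \emph{run} of a word is a maximal string of equal consecutive letters. We
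define \emph{leading words} recursively. Choose any letter $\rho_1$ which
begins a word of $\pi$, and let $k$ be maximal such that some word of $\pi$
begins with $k$ copies of $\rho_1$. Choose an irreducible $\pi'$ with
$\pi\h\rho_1^k\rtimes\pi'$, and follow the $k$ copies of $\rho_1$ by a leading
word of $\pi'$. The result is a word of $\pi$.

\subsection{The numbers $m_x$}
Fix a line. Let $n_x(p)$ be the number of letters $x$ in a sequence $p$. For
$x\geq0$ in $\alpha+\Z$ put
$$
e_x(p)=n_x(p)+n_{-x}(p)-n_{x+1}(p)-n_{-x-1}(p),
\qquad
m_x(\pi)=
\begin{cases}
e_x(w)+1,&x<\alpha,\\
e_x(w),&x\geq\alpha,
\end{cases}
$$
where $w$ is any word of $\pi$. Note that $e_0$ counts each letter $0$ twice,
and that $m_x(\pi^t)=m_x(\pi)$.

\section{A-packets}\label{packets}

\subsection{Elementary parameters}
Let $V_a$ be the irreducible $a$-dimensional representation of $\SL(2,\C)$. For
$x\in\alpha+\Z$ define a representation of
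$W_F\times\SL(2,\C)\times\SL(2,\C)$ by
$$
E_x=E_x^\rho=
\begin{cases}
\rho\otimes V_{2x+1}\otimes V_1,&x\geq0,\\
\rho\otimes V_1\otimes V_{2|x|+1},&x\leq0.
\end{cases}
$$
An A-parameter is \emph{elementary} if it is a sum of such blocks. The Speh
representation attached to $E_x$ is the irreducible subrepresentation $u_x$ of
$[x]\times\dots\times[-x]$, where the exponents go from $x$ to $-x$ in steps of
length one. It is unitarizable and selfcontragredient, and its only cuspidal
Jacquet module is $[x]\otimes\dots\otimes[-x]$.

\subsection{Known facts}
A representation is \emph{of Arthur type} if it lies in some A-packet
$\Pi_\psi$. We write $\phi_\pi$ for the $L$-parameter of $\pi$.

\begin{enumerate}
\item[(A1)] $\Pi_\psi$ is a finite set of irreducible unitarizable
representations. For suitable signs,
$\Theta_\psi=\sum_{\pi\in\Pi_\psi}\pm\pi$ is stable, and it transfers to the
twisted character of the product $\pi_\psi$ of the Speh representations
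attached to the blocks of $\psi$ (\cite[Theorem 2.2.1]{Ar}, \cite{M2}). This
transfer commutes with Jacquet modules (\cite[\S4.2]{MW},
\cite[\S6 and Appendix C]{X1}).

\item[(A2)] $\Pi_\psi$ contains the $L$-packet of
$\phi_\psi(w,g)=\psi(w,g,d_w)$, where
$d_w=\operatorname{diag}(|w|^{1/2},|w|^{-1/2})$
\cite[Proposition 7.4.1]{Ar}.

\item[(A3)] If $\pi'\in\Pi_{\psi}$, then the irreducible summands of
$[0]\rtimes\pi'$ lie in $\Pi_{\psi\oplus E_0\oplus E_0}$
\cite[Proposition 2.4.3]{Ar}.

\item[(A4)] If $\pi$ is of Arthur type, so is $\pi^t$ \cite[Appendix A]{X2}.

\item[(A5)] The summands of a discrete $L$-parameter are distinct blocks
$E_x^\rho$ with $x\ge0$ and $x\in\alpha_{\rho,\sigma}+\Z$. Those of
$\phi_\sigma$ are the ones with $x<\alpha_{\rho,\sigma}$ \cite[\S3]{X1}. For
every choice of signs $\epsilon(x)=\epsilon_\rho(x)$, the cuspidal
representation $\sigma$ lies in the packet of
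$$
\psi_\epsilon=\bigoplus_\rho\ \bigoplus_{0\leq x<\alpha_{\rho,\sigma}}
E^\rho_{\epsilon(x)x}.
$$
This is the initial step of M\oe glin's construction (\cite[\S2.4]{M1},
\cite[\S6]{X2}).

\item[(A6)] Put $\lambda_\pi(w)=\phi_\pi(w,d_w)$. If $(\rho_1,\dots,\rho_r)$ is
a word of $\pi$, then
$\lambda_\pi=\lambda_\sigma\oplus\bigoplus_i(\rho_i\oplus\tilde\rho_i)$
(\cite{M3}; see also \cite[\S8]{X1}).
\end{enumerate}

By (A5) and (A6), $m_x(\pi)$ is the multiplicity of $\nu^x\rho$ in
$\lambda_\pi$ minus that of $\nu^{x+1}\rho$. In particular, for tempered $\tau$
the multiplicity of $E_x$ in $\phi_\tau$ is $m_x(\tau)$.

\subsection{Two criteria for Arthur type}

\begin{lemma}\label{Lpacket}
Let $\pi=L(\Delta_1,\dots,\Delta_l;\tau)$ have good parity. Suppose that each
$\Delta_i$ has centre $\frac12$ or $1$, and that each segment $[1-x,1+x]$ occurs
at most $m_x(\tau)$ times. Then $\pi$ is of Arthur type.
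\end{lemma}

\begin{proof}
Start from $\phi_\tau\otimes V_1$. For each segment of centre $\frac12$ and
length $a$, add $\rho\otimes V_a\otimes V_2$. For each segment $[1-x,1+x]$,
replace one $E_x$ by $\rho\otimes V_{2x+1}\otimes V_3$. The result $\psi$
satisfies $\phi_\psi=\phi_\pi$, so (A2) applies.
\end{proof}

For $x\ne0$ let $E_x^-$ be $E_{x-1}$ if $x\geq1$, $E_{x+1}$ if $x\leq-1$, and
$0$ if $x=\pm\frac12$.

\begin{lemma}\label{lift}
Let $x\ne0$, and let $\psi$ be an elementary parameter which contains $E_x$
exactly $k$ times. Let $\psi'$ be obtained by replacing each $E_x$ by $E_x^-$.
If $\pi'\in\Pi_{\psi'}$ and $\pi\h[x]^k\rtimes\pi'$ is irreducible, then
$\pi\in\Pi_\psi$.
\end{lemma}

\begin{proof}
Consider the terms $[x]^j\otimes\theta\otimes[-x]^j$ in the Jacquet modules of
$\pi_\psi$. By the geometric lemma, each factor $u_x$ of $\pi_\psi$ contributes
at most one letter at each end, and the other factors contribute none. So there
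is no such term for $j>k$. For $j=k$ there is exactly one, and it has
$\theta=\pi_{\psi'}$. By (A1),
$$
D_x^j\Theta_\psi=0\quad(j>k),\qquad D_x^k\Theta_\psi=\pm\Theta_{\psi'}.
$$
Let $j$ be maximal such that $D_x^j$ is non-zero on some member of $\Pi_\psi$.
By Lemma \ref{jantzen}, its non-zero values on $\Pi_\psi$ are irreducible and
distinct. They cannot cancel, so $j=k$. Hence $\pi'=D_x^k\pi_1$ for some
$\pi_1\in\Pi_\psi$, and $\pi_1$ is the only irreducible subrepresentation of
$[x]^k\rtimes\pi'$. Thus $\pi=\pi_1$.
\end{proof}

\begin{definition}
Let $w$ be a word of a representation of good parity. Start from some
$\psi_\epsilon$ and read the runs of $w$ from right to left.
\begin{itemize}
\item For a run of $k$ letters $0$, add $2k$ copies of $E_0$.
\item For a run of $k$ letters $x\neq0$, replace $k$ copies of $E_x^-$ by
$E_x$. This step is allowed if the current parameter does not contain $E_x$ and
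(unless $x=\pm\frac12$) contains at least $k$ copies of $E_x^-$.
\end{itemize}
We call $w$ constructible if for some $\epsilon$ all steps are allowed.
\end{definition}

Now (A5), (A3) and Lemma \ref{lift} give, by induction on the number of runs:

\begin{corollary}\label{constr}
A representation with a constructible leading word is of Arthur type.
\end{corollary}

\begin{remark}
Let $\alpha\geq\frac32$. Take $\epsilon(\alpha-1)=+$ and, if $\alpha>2$,
$\epsilon(\alpha-2)=-$. Apply Lemma \ref{lift} along the word
$(-\alpha-m,\dots,-\alpha+1,\alpha+n,\dots,\alpha)$. This places the
representations $\pi_{m,n}$ of \cite[Theorem 4.2]{T1} in A-packets, for all
$m,n\geq0$ at once.
\end{remark}

\section{On Jacquet modules of unitarizable representations}\label{sec-ineq}

\begin{proposition}\label{ineq}
Let $\pi$ be irreducible and unitarizable, and let $p$ be an initial part,
possibly empty, of a word of $\pi$. Then in every line, for all $x\geq0$ in
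$\alpha+\Z$ and both signs,
\begin{equation}\label{star}
n_{\pm x}(p)\ \leq\ m_x(\pi)+n_{x+1}(p)+n_{-x-1}(p).
\end{equation}
In particular, $m_x(\pi)\geq0$.
\end{proposition}

We use the standard intertwining operators $J_{Q|P}$, with their adjunction and
product formulas \cite[IV.1--IV.3]{W}. For a meromorphic function of $s$, or a
meromorphic family of operators in the compact picture, $\pol$ denotes the
order of the pole at $s=0$; a zero counts negatively. For an irreducible
representation $\omega$ of a Levi factor of $P$, let $j(\omega)$ be the scalar
$J_{P|\bar P}J_{\bar P|P}$.

We recall the cuspidal rank one case (\cite{Si}, \cite{W}). For real $t$,
\begin{align}
\pol j(\nu^s\rho'\otimes\rho'')
&=2\delta_{\rho',\rho''}-\delta_{\rho',\nu\rho''}-\delta_{\nu\rho',\rho''},
\label{jGL}\\
\pol j(\nu^{s+t}\rho\otimes\sigma)
&=2\delta_{t,0}-\delta_{t,\alpha}-\delta_{t,-\alpha},
\label{jS}
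\end{align}
where $\delta$ is the Kronecker symbol. The operator
$\nu^s\rho'\times\rho''\to\rho''\times\nu^s\rho'$ has a simple pole at $s=0$ if
$\rho'\cong\rho''$, and is holomorphic there otherwise.

\begin{proof}
Let $w=(\rho_1,\dots,\rho_r)$ be the word and $p=(\rho_1,\dots,\rho_l)$. Take
$y\in\{x,-x\}$ and put $u=u_y$. Let $P=MN$ be the parabolic subgroup from which
$\nu^su\rtimes\pi$ is induced, and let
$$
J(s)=J_{\bar P|P}:\ \nu^su\rtimes\pi\longrightarrow\nu^{-s}u\rtimes\pi .
$$
We show that
\begin{equation}\label{two}
\pol J=m_x(\pi)\qquad\text{and}\qquad \pol J\geq e_x(p)-n_y(p).
\end{equation}
Together these give \eqref{star} for the letter $-y$.

\subsubsection*{The equality}
For $s\in i\R$ the representation $\nu^su\otimes\pi$ is unitarizable, so
$J_{P|\bar P}$ is the adjoint of $J(s)$. Hence
$\|J(s)f\|^2=j(\nu^su\otimes\pi)\,\|f\|^2$, and
$$
2\pol J=\pol j(\nu^su\otimes\pi).
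$$
This is the only place where unitarizability is used.

The function $j(\nu^su\otimes\pi)$ is a product of cuspidal rank one factors.
We add their orders using \eqref{jGL} and \eqref{jS}, with $t,t'$ running over
$-x,-x+1,\dots,x$.
\begin{itemize}
\item For any letter $\rho'$, the product
$\prod_tj(\nu^{s+t}\rho\otimes\rho')$ has order $e_x(\rho')$. So the letters
$\rho_i$ and $\tilde\rho_i$ contribute $2e_x(w)$.
\item Consider the factors $j(\nu^{s+t}\rho\otimes\nu^{-s-t'}\rho)$ with
$t<t'$. There are $\lceil x\rceil$ pairs with $t+t'=0$, and $\lfloor x\rfloor$
pairs for each of $t+t'=\pm1$. These factors contribute $0$ if $x\in\Z$, and
$2$ otherwise.
\item The factors $j(\nu^{s+t}\rho\otimes\sigma)$ contribute $2$ if $x\in\Z$,
and $0$ otherwise, with a further $-2$ if $x\geq\alpha$.
\end{itemize}
The total is $2m_x(\pi)$.

\subsubsection*{The lower bound}
Put $\kappa=\rho_1\times\dots\times\rho_l$ and
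$\pi_1=\rho_{l+1}\times\dots\times\rho_r\rtimes\sigma$, so that
$\pi\h\kappa\rtimes\pi_1$. Then $J$ is the restriction to $\nu^su\rtimes\pi$ of
the composition of standard operators
$$
\nu^su\times\kappa\rtimes\pi_1
\xrightarrow{\ A\ }\kappa\times\nu^{-s}u\rtimes\pi_1
\xrightarrow{\ B\ }\nu^{-s}u\times\kappa\rtimes\pi_1 .
$$
Precisely, these three representations are induced from
$\nu^su\otimes\kappa\otimes\pi_1$ through parabolic subgroups $P_1$, $P_2$,
$P_3$ with a common Levi factor, and $A=J_{P_2|P_1}$, $B=J_{P_3|P_2}$. We have
$P_1\subset P$ and $P_3\subset\bar P$, and the three groups have the same
intersection with $M$.

Let $A_0$ be the restriction of $A$ to $\nu^su\rtimes\pi$, and let
$B'=J_{P_2|P_3}$. Then $B'B$ is a scalar $b(s)$, and $\pol b=e_x(p)$ by the
first computation in the list above. From $B'J=bA_0$ we get
$$
\pol B'+\pol J\ \geq\ e_x(p)+\pol A_0 .
$$
It remains to show that $\pol A_0\geq0$ and $\pol B'\leq n_y(p)$.

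Let $\ell:u\otimes\pi\to u\otimes\kappa\otimes\pi_1$ be evaluation at $1$, and
choose $v$ with $\ell(v)\ne0$. Let $N_i$ be the unipotent radical of $P_i$. For
$f\in\nu^su\rtimes\pi$ and $\operatorname{Re}s\gg0$,
$$
(A_0f)(1)=\int_{N_2\cap\bar N_1}\ell(f(n))\,dn .
$$
Since $P_1\cap M=P_2\cap M$, the group $N_2\cap\bar N_1$ is a closed subgroup
of $\bar N$. Let $C$ be a small compact open subgroup of $\bar N$. Take $f$
supported on $PC$ and equal to $v$ on $C$. In the compact picture $f$ does not
depend on $s$, and the integral is a constant positive multiple of $\ell(v)$.
Hence $\pol A_0\geq0$.

The operator $B'$ is a composition of operators induced from
$$
T_i:\ \nu^{-s}u\times\rho_i\longrightarrow\rho_i\times\nu^{-s}u,
\qquad 1\leq i\leq l .
$$
The letters of $u$ are distinct, so the factorisation into cuspidal rank one
operators gives $\pol T_i\leq1$. Suppose that $T_i$ has a pole. Its residue,
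followed by evaluation at $1$, maps the Jacquet module of $u\times\rho_i$ onto
$\rho_i\otimes u$. This map kills the functions supported in the open double
coset, because on them the defining integral is entire. So $\rho_i\otimes u$
occurs in another piece of the filtration in the geometric lemma. In such a
piece, the first factor involves a non-empty initial part of the sequence
$(y,\dots,-y)$. As $\rho_i$ is cuspidal, it must be $[y]$. Therefore
$\pol B'\leq n_y(p)$, and \eqref{two} is proved.
\end{proof}

\section{Case of critical points in corank at most three}\label{cr3}

\begin{theorem}\label{thm-cr3}
Let $\pi$ be of critical type and corank $\leq3$. If the words of $\pi$ satisfy
\eqref{star}, then $\pi$ is of Arthur type.
\end{theorem}

Together with Proposition \ref{ineq} and (A1), this proves (1) of Theorem
\ref{main} for these representations. For them (2) holds by assumption, and (3)
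follows from (1).

\begin{proof}
For a given line, let $X$ be the multiset of absolute values of the exponents
of the letters in it. If some $z\geq1$ is repeated in $X$, then
$m_{z-1}(\pi)\geq0$ forces $z-1\in X$. So if $X$ has a repetition and an
element $>1$, it is $\{x,x+1,x+1\}$ with $x>0$, or
$\{\frac12,\frac12,\frac32\}$. The following four cases are therefore
exhaustive. Below $\zeta$ and $\eta$ denote signs.

\subsection{Case of small exponents}\label{small}
Suppose that the line of $\rho$ has at least two letters, and that
$\max X\le1$ for this line.

There is at most one other letter, and it has the form $\nu^{\pm\alpha'}\rho'$
with $\alpha'=\alpha_{\rho',\sigma}$. If $\alpha'>0$, each irreducible
subquotient of $\nu^{\alpha'}\rho'\rtimes\sigma$ has a single word. By the
geometric lemma, the sign of this letter is then the same in all words of
$\pi$. By (W4) and (A4) we may replace $\pi$ by $\pi^t$, so we assume that the
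sign is $+$. Now all segments in the Langlands data of $\pi$ lie in the line of
$\rho$, and each is $[\frac12]$, $[0,1]$ or $[1]$.

If $\alpha\notin\Z$, Lemma \ref{Lpacket} applies at once. Otherwise let $[1]$
occur $a$ times and $[0,1]$ occur $b\leq1$ times, and let $\tau$ be the tempered
part. These two segments are not linked, so if $b=1$ then some word of $\pi$
begins with $0$. Thus \eqref{star} gives
$$
b\leq m_0(\pi)=m_0(\tau)-a+b .
$$
Hence $a\leq m_0(\tau)$, and Lemma \ref{Lpacket} applies.

\subsection{Case without repetitions}
Suppose that no $X$ has a repetition, and that we are not in case \ref{small}.
Steps in different lines do not interact, so we fix a line. Let $x>0$. We say
that $x+1\in X$ is \emph{fed} in a word if, for some $\zeta$, the word contains
$\zeta(x+1)$ and further to the right $\zeta x$.

We claim that if $x\geq\alpha$, $x>0$ and $x+1\in X$, then $x+1$ is fed in
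every word. Indeed, $x\in X$ and $m_x(\pi)=0$. By \eqref{star}, the letter of
absolute value $x+1$ always precedes the letter of absolute value $x$. Suppose
that they are $\zeta(x+1)$ and $-\zeta x$. In the sense of (W1) they commute
with each other, and a letter between them commutes with at least one of them.
So their order can be reversed, a contradiction.

Take a leading word $w$. If $0<x<\alpha$ and $\zeta(x+1)$ occurs in $w$, put
$$
\epsilon(x)=-\zeta\ \text{ if $x+1$ is fed in $w$},\qquad
\epsilon(x)=\zeta\ \text{ otherwise.}
$$
Choose the other signs arbitrarily. We check that the step at each letter
$\zeta z$, $z>0$, is allowed.

First, $E_{\zeta z}$ is absent. It could only come from $\psi_\epsilon$, with
$z<\alpha$ and $\epsilon(z)=\zeta$. Then $z+1\in X$, and by the choice of
$\epsilon$ the letter $\zeta(z+1)$ stands to the right of $\zeta z$. So that
block has already been replaced.

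Second, $E_{\zeta z}^-$ is present if $z\geq1$. Let $z>1$. If $z$ is fed, this
block was created by the letter $\zeta(z-1)$. If not, then $z-1<\alpha$ by the
claim, and the block lies in $\psi_\epsilon$. Let $z=1$. If $\alpha\geq1$, then
$E_0$ lies in $\psi_\epsilon$. If $\alpha=0$, then $X=\{0,1,2\}$, and $2$ is fed
in every word. So $w$ does not end in $\pm2$, and by (W2) it does not end in
$\pm1$. It ends in $0$, which creates $E_0$.

Thus $w$ is constructible, and Corollary \ref{constr} applies.

\subsection{Case $(x,x+1,x+1)$, $x>0$}
Put $z=x+1$. From $m_x(\pi)\geq0$ we get $\alpha=z$ and $m_x(\pi)=0$. By
\eqref{star}, no word begins with $\pm x$. By (W1) and (W2), no word begins
with $(\zeta z,-\zeta x)$ or $(\zeta z,\zeta z)$. By (W3),
$(\zeta z,\zeta x,\zeta z)$ is not a word either. So a leading word has the form
$$
(\zeta z,\zeta x,-\zeta z)\qquad\text{or}\qquad(\zeta z,-\zeta z,\pm x).
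$$
In both cases its letters are $z$, $-z$ and some $\eta x$, with $\eta x$ to the
right of $\eta z$. Take $\epsilon(x)=-\eta$ and, if $x>1$,
$\epsilon(x-1)=\eta$. The letter $\eta x$ creates the block needed by $\eta z$,
and $-\eta z$ uses the block $E_{-\eta x}$ of $\psi_\epsilon$. So the word is
constructible.

\subsection{Case $(\frac12,\frac12,\frac32)$}
Here $m_{1/2}(\pi)=1$ if $\alpha=\frac12$, and $m_{1/2}(\pi)=2$ if
$\alpha=\frac32$. Lemma \ref{Lpacket} applies if all segments in the Langlands
data have centre $\frac12$. It also applies to $L([\frac12,\frac32];\tau)$,
because then $m_{1/2}(\tau)\geq1$. Two possibilities remain.

Let $\pi=L([\frac12,\frac32],[\frac12];\sigma)$. The segments are not linked, so
$\pi$ has a leading word $(-\frac12,-\frac12,\zeta\frac32)$. By \eqref{star},
$\alpha=\frac32$. The word is constructible with $\epsilon(\frac12)=\zeta$.

Let $[\frac32]$ be a segment of the Langlands data. Then $\pi$ has a leading
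word $(-\frac32,a,b)$ with $a,b\in\{\pm\frac12\}$. If $\alpha=\frac12$, then
(W1) and \eqref{star} exclude $a=b=\frac12$. So $-\frac12$ occurs, and the word
is constructible. If $\alpha=\frac32$, then $a=b$ by (W2) and the maximality of
the runs in a leading word. The word is then constructible, starting from a
$\psi_\epsilon$ which contains $E_{-a}$.
\end{proof}

\section{Case of generic and unramified representations}\label{gen}

We use three known facts about generic representations, for an arbitrary
Whittaker datum.
\begin{enumerate}
\item[(G1)] The Aubert dual of an irreducible unramified representation is
generic. Indeed, the duality exchanges the trivial and the sign character of
the finite Hecke algebra \cite{K}, and an irreducible representation whose
Iwahori fixed vectors contain the sign character is generic (\cite{BM},
\cite{CS}).
\item[(G2)] An irreducible generic representation equals its standard module
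\cite{Mu}.
\item[(G3)] If $\pi$ is generic or tempered, then
$L(s,\phi_\pi,\operatorname{Ad})$ is regular at $s=1$ \cite[Appendix B]{GI}.
Among the $L$-parameters with a given $\lambda$, only one has this property,
namely that of the open orbit \cite[Proposition 3.5]{CDFZ}.
\end{enumerate}

Let $\pi$ be generic or unramified. Put $\pi^g=\pi$ in the first case and
$\pi^g=\pi^t$ in the second, so that $\pi^g$ is generic. In Theorem \ref{main},
(3) follows from (1) and (2), and one direction of (1) is (A1). We prove the
rest.

\subsection{Proof of (1)}
Let $\pi$ be unitarizable and of critical type. By Proposition \ref{ineq},
$m_x(\pi^g)=m_x(\pi)\geq0$ in every line. The tempered $L$-parameter which
contains each $E_x^\rho$, $x\geq0$, with multiplicity $m_x(\pi^g)$ has the same
$\lambda$ as $\pi^g$. By (G3) it equals $\phi_{\pi^g}$. So $\pi^g$ is tempered,
and $\pi$ is of Arthur type by (A2) and (A4). \qed

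\subsection{Proof of (2)}
Let $\pi$ be isolated. By (G2),
$$
\pi^g=\nu^{a_1}\delta_1\times\dots\times\nu^{a_l}\delta_l\rtimes\tau,
$$
with $a_i>0$, $\delta_i$ unitarizable and square integrable, and $\tau$
tempered.

Suppose $l>0$. Since $\pi^g$ is Hermitian, the multiset of pairs
$(a_i,\delta_i)$ is stable under $\delta_i\mapsto\tilde\delta_i$. Replace each
$a_i$ by $ca_i$, with $c$ real and near $1$. The resulting representations are
irreducible, Hermitian and pairwise inequivalent. So are their Aubert duals,
which are induced from the $\nu^{ca_i}\delta_i^t$ and $\tau^t$. One of these
two continuous families passes through $\pi$, and therefore consists of
unitarizable representations. This contradicts isolation. So $\pi^g$ is
tempered.

Suppose that $\pi^g$ is not square integrable. Then $\pi$ is a summand of a
properly induced representation $\delta\rtimes\tau'$ with $\delta$ and $\tau'$
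unitarizable. (In the unramified case $\delta$ is a Speh representation, and
$\tau'$ is unitarizable by (A4) and (A1).) So $\pi$ is a limit of irreducible
summands of $\nu^{ic}\delta\rtimes\tau'$ as the real number $c\ne0$ tends to
$0$. These have a different cuspidal support, again a contradiction.

Thus $\pi^g$ is square integrable. By (A5) and (A6), $\pi$ has good parity and
each $m_x(\pi)$ is $0$ or $1$. So for a word $w$ of $\pi$ we have
$e_x(w)\leq0$ if $x<\alpha$, and $e_x(w)\geq0$ if $x\geq\alpha$. This says that
the function $x\mapsto n_x(w)+n_{-x}(w)$, $x\ge0$, is non-decreasing up to
$\alpha$ and non-increasing from $\alpha$ on. Its support is therefore empty or
a segment containing $\alpha$. Hence $\pi$ is of critical type. \qed

\end{document}
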